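\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\LS}{LS}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\ide}{\mathit{id}}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{\mathbb Z[1/p]}
\newcommand{\V}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\fC}{\mathfrak C}
\newcommand{\ua}{\underline a}
\newcommand{\ub}{\underline b}
\newcommand{\uc}{\underline c}

\theoremstyle{plain}
\newtheorem*{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conclusion}[theorem]{Conclusion}

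\title[LS-paths in mixed characteristic]{Seshadri stratifications and Schubert varieties: LS-paths in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chiriv\`i, Fang and Littelmann identified the values of the quasi-valuation of a Schubert variety with the LS-paths, using the character of a Demazure module. We extend their theorem to the Schubert varieties in all Witt vector affine flag varieties, where no such modules are available. The values are the LS-paths with $p$ inverted, and they index a basis of the ring of sections of any ample line bundle. The proof uses no character formula. Through a Frobenius splitting it gives back the original theorem, for every Kac-Moody group.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{LS-paths as vanishing orders}
The Lakshmibai-Seshadri paths, or LS-paths, count the weights of a Demazure module \cite{L1}. They also index the standard monomial bases that Littelmann built with quantum groups at roots of unity \cite{L2}, from which Chiriv\`i derived semi-toric degenerations of Schubert varieties \cite{Ch}.

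The theory of Seshadri stratifications of Chiriv\`i, Fang and Littelmann \cite{CFL1} gives these paths a geometric meaning. On a Schubert variety $X(\tau)$, every maximal chain of Schubert subvarieties defines a valuation by successive vanishing orders. The minimum of these valuations, taken with respect to a linearization of the Bruhat order, is a quasi-valuation $\V$. The main theorem of \cite{CFL2} (Theorem~4.6 there) says that its image $\Gamma$ is the set $\LS^+$ of LS-paths, whatever the linearization. Symmetrizable Kac-Moody groups are treated in \cite{CFL3}, and multiprojective embeddings in \cite{Mu}.

These results depend on representation theory. In \cite{CFL3} the required functions are Littelmann's path vectors. In \cite{CFL2} one shows $\Gamma\subseteq\LS^+$, and then counts both sides with the LS-path character formula. A proof without this formula is asked for in \cite[Conclusion~5.5]{CFL2}.

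\subsection{Schubert varieties in mixed characteristic}
A reductive group over a $p$-adic field also has affine flag varieties. They were constructed by Zhu \cite{Zh}, and Bhatt and Scholze \cite{BS} proved that their Schubert varieties are perfections of projective varieties. Their line bundles have been classified \cite{HZ,AGLR}.

Much less is known about the sections of these line bundles. Their existence is obtained indirectly in \cite{BS}, where questions are raised about the representations that they form. There is no Kac-Moody algebra in this setting, so there are no Demazure modules and no quantum groups. The spaces of sections have infinite dimension, so nothing can be counted. We show that the LS-paths describe them nevertheless.

\subsection{The main result}
Let $\K$ be an algebraically closed field of characteristic $p>0$, and put $\LS^+[1/p]=\bigcup_{k\ge0}p^{-k}\LS^+$.

\begin{mainthm}
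Let $X(\tau)$ be a Schubert variety in a Witt vector partial affine flag variety over $\K$, or the perfection of a Schubert variety of an arbitrary Kac-Moody group. Let $\cL$ be an ample line bundle on the flag variety, and let
\[
R=\bigoplus_{d\in\Zp,\ d\ge0}H^0(X(\tau),\cL^d).
\]
\begin{enumerate}
\item[(i)] For every linearization of the Bruhat order, the image of $\V$ on $R\setminus\{0\}$ is $\LS^+[1/p]$. In particular the stratification is normal and balanced.
\item[(ii)] There is a basis $x_{\ua}$, $\ua\in\LS^+[1/p]$, of $R$ with $\V(x_{\ua})=\ua$ for all linearizations at once. It consists of weight vectors and is compatible with every Schubert subvariety.
\end{enumerate}
\end{mainthm}

These are Theorems~\ref{main} and~\ref{basis}. There is no restriction on $p$, on the ramification of the field or of the group, on the parahoric subgroup, or on $\tau$. In mixed characteristic the denominators cannot be removed in a way that respects the Iwahori action (Proposition~\ref{necessary}).

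For Kac-Moody groups a Frobenius splitting does remove them. This gives $\Gamma=\LS^+$ for every generalized Cartan matrix, symmetrizable or not, in every characteristic (Corollary~\ref{classical}). Thus the result contains \cite[Theorem~4.6]{CFL2}, and the LS-path character formula becomes a consequence.

In mixed characteristic the standard monomials are linearly independent and represent every leaf of integral degree. We do not prove that they span; see Conclusion~\ref{conclusion}.

\subsection{Roots of extremal functions}
The counting argument is replaced by a local statement. Let $f_\sigma$ be the extremal function of $X(\sigma)$, let $\kappa<\sigma$, and let $n$ be prime to $p$. Then $f_\sigma$ is a unit times an $n$-th power along the cell of $\kappa$ exactly when $n$ divides all the bonds between $\kappa$ and $\sigma$ (Proposition~\ref{root} and Corollary~\ref{converse}). The latter condition is the integrality condition in the definition of an LS-path. Ampleness turns the local roots into sections of high degree, and on a perfect variety the degree can be lowered again by taking $p$-th roots.

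The idea of obtaining sections as roots of products of extremal functions is Littelmann's \cite{L2}; its link with Frobenius splitting is due to Kumar and Littelmann \cite{KL}. The use of normalized vanishing orders goes back to Knutson \cite{Kn} and Alexeev and Knutson \cite{AK}.

\section{Seshadri stratifications of perfect varieties}\label{general}

A perfect variety is the perfection of a variety, but we cannot assume that the strata in the latter are smooth in codimension one. So we reprove the few facts from \cite{CFL1} that we need. Except in Section~\ref{descent}, the field $\K$ is algebraically closed of characteristic $p>0$.

\subsection{Perfect varieties}
A variety with perfection $X$ is called a \emph{model} of $X$. It has the same topology and the same finite \'etale covers as $X$. If $X$ is normal, it has a normal model. The local ring at a prime divisor is then a valuation ring with value group isomorphic to $\Zp$, and a rational section of a line bundle is regular if it has no pole along any divisor. The powers $\cL^d$ of a line bundle are defined for all $d\in\Zp$, and sections have unique $p$-th roots. On a perfect affine space, line bundles are trivial and units are constant.

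\subsection{Stratifications}
Let $A$ be a finite graded poset with maximum $\tau$ and minimum $\ide$. Let $X(\sigma)$, $\sigma\in A$, be normal irreducible closed subvarieties of a perfect projective variety $X(\tau)$, ordered by inclusion as in $A$. We assume that $X(\ide)$ is a point, that covering relations give divisors, and that the intersection of two strata is a union of strata. Put $\partial X(\sigma)=\bigcup_{\kappa<\sigma}X(\kappa)$.

Let $\cL$ be ample, and let $R=\bigoplus_dR_d$ be its ring of sections, as in the introduction. We speak of a \emph{Seshadri stratification} if each $X(\sigma)$ carries a section $f_\sigma$ of $\cL$, its \emph{extremal function}, with zero set $\partial X(\sigma)$.

\begin{lemma}\label{extension}
Let $d>0$. A section of $\cL^d$ on $X(\sigma)$ that vanishes on $\partial X(\sigma)$ extends to an element of $R_d$ that vanishes on every $X(\kappa)$ with $\kappa\not\ge\sigma$.
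\end{lemma}
\begin{proof}
The union $Y$ of these $X(\kappa)$ meets $X(\sigma)$ in $\partial X(\sigma)$. The intersection is reduced, since a sum of radical ideals in a perfect ring is radical. So the section extends by zero to $X(\sigma)\cup Y$. By Serre vanishing on a model, its $p^k$-th power extends to $X(\tau)$ for large $k$. Take the $p^k$-th root.
\end{proof}

We call such an extension an \emph{extension by zero}. We fix one for each $f_\sigma$ and denote it by $f_\sigma$ again.

\subsection{The valuations}
If $\sigma$ covers $\kappa$, let $\nu_{\sigma,\kappa}$ be the valuation of the divisor $X(\kappa)\subset X(\sigma)$, normalized by $\nu_{\sigma,\kappa}(f_\sigma)=1$. Let $e_\sigma$, $\sigma\in A$, be the standard basis of $\Q^A$.

Let $\fC:\tau=\tau_r>\dots>\tau_0=\ide$ be a maximal chain, and let $g\ne0$ be a rational section of $\cL^d$. If $r=0$, put $\V_\fC(g)=d\,e_{\ide}$. Otherwise let $a=\nu_{\tau_r,\tau_{r-1}}(g)$, choose an integer $N>0$ with $Na\in\Z$, and put
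\[
\V_\fC(g)=a\,e_\tau+\frac1N\,\V_{\fC\setminus\{\tau\}}\Big(\big(g^Nf_\tau^{-Na}\big)\big|_{X(\tau_{r-1})}\Big).
\]
This is the valuation of \cite{CFL1,CFL2}. It is a composite of divisorial valuations and has residue field $\K$ on rational functions. The entries of $\V_\fC(g)$ add up to $d$. We call the sum of the entries of an element of $\Q^A$ its \emph{degree}.

\subsection{The quasi-valuation}
A \emph{linearization} $\le^t$ is a total order refining the order of $A$. It orders $\Q^A$ lexicographically, the largest element of $A$ being compared first. Put
\[
\V(g)=\min_{\fC}\V_\fC(g).
\]
For an inhomogeneous element of $R$ we take the minimum over its components. The \emph{fan of monoids} is $\Gamma=\V(R\setminus\{0\})$. The \emph{leaf} at $\ua$ is the quotient of $\{\V\ge^t\ua\}$ by $\{\V>^t\ua\}$. We also write $\V$ for the quasi-valuation of a stratum, with the induced linearization. Clearly
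\begin{equation}\label{homog}
\V(g^N)=N\V(g)\quad(N>0),\qquad \V(f_\tau^mg)=m\,e_\tau+\V(g).
\end{equation}

\begin{lemma}\label{basic}
Let $0\ne g\in R_d$ with $d>0$. Let $\sigma$ be the smallest element for $\le^t$ such that $g|_{X(\sigma)}\neq0$.
\begin{enumerate}
\item[(i)] $\V(g)=\V(g|_{X(\sigma)})$, and $\sigma=\max\supp\V(g)$.
\item[(ii)] $\V(g)\in\Q^A_{\ge0}$, and $\V(g)=\V_\fC(g)$ for every $\fC\supseteq\supp\V(g)$.
\item[(iii)] $\V(g)=d\,e_\sigma$ if and only if $g|_{X(\sigma)}\in\K^*f_\sigma^d$.
\item[(iv)] For homogeneous $h\ne0$ in $R$ we have $\V(gh)\ge^t\V(g)+\V(h)$, with equality if and only if both supports lie in one chain.
\item[(v)] The leaves have dimension at most one.
\end{enumerate}
\end{lemma}
\begin{proof}
The highest non-zero entry of $\V_\fC(g)$ is positive, and it sits at the smallest member of $\fC$ on which $g$ does not vanish. So the minimum is attained on a chain through $\sigma$. On such a chain $\V_\fC(g)$ is the value of $g|_{X(\sigma)}$. This proves (i).

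We prove (ii) and (iii) by induction on $\dim X(\sigma)$, the case $\sigma=\ide$ being clear. By the above we may assume $\sigma=\tau$. Let $a=\min_\kappa\nu_{\tau,\kappa}(g)>0$. By normality $g^N=f_\tau^{Na}h$ for some $N$ and some regular section $h$ that does not vanish identically on $\partial X(\tau)$. Either $h$ is constant, or $h$ has positive degree and the induction hypothesis applies to it. Both claims now follow from \eqref{homog} and the same formulas for $\V_\fC$.

Statement (iv) follows from (ii), because each $\V_\fC$ is additive. For (v), let $\V(g)=\V(h)=\ua$ and $\fC\supseteq\supp\ua$. There is $c\in\K$ such that $g-ch=0$ or $\V_\fC(g-ch)>^t\ua$. In the second case $\V(g-ch)\ne\ua$ by (ii), so $\V(g-ch)>^t\ua$.
\end{proof}

We call a non-zero rational section \emph{pure} if its value under $\V$ is the same for all linearizations. Extensions by zero of pure sections are pure, by (i). In particular $f_\sigma$ is pure, with value $e_\sigma$.

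\section{A Seshadri stratification for perfect Schubert varieties}

\subsection{Schubert varieties}
We treat two cases together.

\smallskip
\textbf{(W)} Let $F$ be a complete discretely valued field with residue field $\K$, and let $G$ be a semisimple simply connected group over $F$. Let $B\subseteq Q$ be an Iwahori and a parahoric subgroup, viewed as perfect group schemes over $\K$. The flag variety is the quotient of the loop group of $G$ by $Q$. A maximal split torus gives, by Teichm\"uller lifts, a maximal torus $T\subseteq B$. The reductive quotient of a minimal parahoric subgroup $P_i\supsetneq B$ has one positive root $\bar\alpha_i$. The integers $\langle\bar\alpha_j,\bar\alpha_i^\vee\rangle$ form a generalized Cartan matrix, whose Weyl group is the affine Weyl group of $G$ \cite{Ti}. The Schubert varieties of an arbitrary connected reductive group are isomorphic to those of the simply connected cover of its derived group \cite[Section~3]{AGLR}.

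\smallskip
\textbf{(KM)} Let $G$ be the Kac-Moody group of any generalized Cartan matrix, with torus $T$, Borel subgroup $B$, minimal parabolic subgroups $P_i$ and simple roots $\bar\alpha_i$. Let $Q\supseteq B$ be a parabolic subgroup. We take the perfections of the Schubert varieties in $G/Q$ constructed in \cite{Ma}.

\smallskip
In both cases let $W$ be the Weyl group of the Cartan matrix, with simple reflections $s_i$. Let $\alpha_i$, $\alpha_i^\vee$ be the simple roots and coroots in a realization. The linear map $\alpha_i\mapsto\bar\alpha_i$ from the root lattice to the characters of $T$ is $W$-equivariant; we denote it by a bar. In case (W) it is not injective. Fix a dominant weight $\lambda$ with stabilizer $W_Q$.

We use only the following facts. For (W) see \cite[Section~1.4]{Zh}, \cite[Corollary~9.6]{BS} and \cite[Section~3]{AGLR}; for (KM) see \cite{Ma}.
\begin{enumerate}
\item[(X1)] The $B$-orbits are perfect affine spaces $C(\sigma)=B\,o_\sigma$, $\sigma\in W/W_Q$, of dimension $\ell(\sigma)$, with $o_\sigma$ fixed by $T$. The closure $X(\sigma)=\bigsqcup_{\kappa\le\sigma}C(\kappa)$ is a normal perfect projective variety.
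\item[(X2)] $P_i/B$ is the perfect projective line, and $P_i\to P_i/B$ is Zariski locally trivial. A lift $n_i\in P_i$ of $s_i$ normalizes $T$ and sends $o_\kappa$ to $o_{s_i\kappa}$, and $P_iC(\kappa)=C(\kappa)\cup C(s_i\kappa)$. If $\sigma=s_i\sigma'>\sigma'$, the multiplication
\[
m:\widetilde X=P_i\times^BX(\sigma')\longrightarrow X(\sigma)
\]
is an isomorphism over $C(\sigma)$, whose preimage is $Bn_iB\times^BC(\sigma')$.
\item[(X3)] There is a line bundle $\cL$ of degree $\langle\lambda,\alpha_i^\vee\rangle$ on each curve $X(s_i)$. It is ample on every Schubert variety. In case (KM) it is equivariant. In case (W) a line bundle on a Schubert variety is determined by its degrees on the curves $X(s_i)$ that the variety contains.
\end{enumerate}
Every ample line bundle has a $p^k$-th power of this form. Since $P_i$ is connected, (X3) gives $g^*\cL\simeq\cL$ on each Schubert variety, for all $g\in P_i(\K)$.

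We will use the lifting property of the Bruhat order in the following form. Let $s$ be a simple reflection, and let $\sigma$ cover $\kappa$, with $s\sigma<\sigma$. Then either $\kappa=s\sigma$, or $s\kappa<\kappa$ and $s\sigma$ covers $s\kappa$.

\subsection{The stratification}
If $\sigma$ covers $\kappa$, then $\sigma=s_\beta\kappa$ for a positive real root $\beta$. The \emph{bond} is $b_{\sigma,\kappa}=\langle\kappa\lambda,\beta^\vee\rangle$, so that $\kappa\lambda-\sigma\lambda=b_{\sigma,\kappa}\beta$.

Let $f_\sigma$ be a generator of $\cL$ on $C(\sigma)$; it is unique up to a scalar. Let $D_\sigma$ be its Cartier divisor on $X(\sigma)$. By uniqueness $D_\sigma$ is $B$-stable. Hence $\cL\simeq\cO(D_\sigma)$ is $B$-linearized on $X(\sigma)$. Two $T$-linearizations differ by a character, and we choose the one that is trivial at $o_{\ide}$. Let $-\mu(\kappa)$ be the weight of the fibre of $\cL$ at $o_\kappa$.

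The next statement is Chevalley's formula in the present setting.

\begin{proposition}\label{chevalley}
\begin{enumerate}
\item[(i)] $\mu(\sigma)=\overline{\sigma\lambda-\lambda}$.
\item[(ii)] Let $\sigma=s_i\sigma'>\sigma'$, and let $\Phi\simeq X(\sigma')$ be the fibre of $\widetilde X\to P_i/B$ over the base point, taken as a divisor of degree one on $P_i/B$. Then
\[
m^*D_\sigma=P_i\times^BD_{\sigma'}+b_{\sigma,\sigma'}\,\Phi .
\]
\item[(iii)] The $X(\sigma)$ and $f_\sigma$, $\sigma\le\tau$, form a Seshadri stratification of $X(\tau)$. If $\sigma$ covers $\kappa$, the value group of $\nu_{\sigma,\kappa}$ is $b_{\sigma,\kappa}^{-1}\,\Zp$.
\end{enumerate}
\end{proposition}
\begin{proof}
We argue by induction on $\ell(\sigma)$. Let $g\in P_i(\K)\setminus B(\K)$. On $X(\sigma')$, the rational section $g^*f_\sigma$ of $g^*\cL\simeq\cL$ has neither zeros nor poles on $C(\sigma')$. So its divisor is $D_{\sigma'}$. Thus $m^*D_\sigma$ and $P_i\times^BD_{\sigma'}$ agree on all fibres other than $\Phi$. Both are supported on $\Phi\cup(P_i\times^B\partial X(\sigma'))$. Hence their difference is $c\,\Phi$ for some $c\in\Zp$.

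The natural $T$-action on $\cO(D_\sigma)$ has weight $\mu(\sigma)-\mu(\kappa)$ at $o_\kappa$. The one on $\cO(\Phi)$ has weight $-\bar\alpha_i$ along $\Phi$. Comparing weights at the fixed points $[1,o_{\sigma'}]$ and $[n_i,o_{\ide}]$ of $\widetilde X$ gives
\[
\mu(\sigma)-\mu(\sigma')=-c\,\bar\alpha_i,\qquad \mu(\sigma)-\mu(s_i)=s_i\mu(\sigma').
\]
If $\sigma'=\ide$, then $c=\langle\lambda,\alpha_i^\vee\rangle$ by (X3). So $\mu(s_i)=\overline{s_i\lambda-\lambda}$, which also holds trivially for $s_i\in W_Q$. The second equation now gives (i). The first then gives $c=\langle\sigma'\lambda,\alpha_i^\vee\rangle$, since $\bar\alpha_i\neq0$. This is (ii).

For (iii) it suffices to show that $f_\sigma$ has order $b_{\sigma,\kappa}$ along $X(\kappa)$, for some order preserving identification of the value group with $\Zp$. As $X(\sigma)$ is normal, $m$ is an isomorphism over the generic point of $X(\kappa)$. If $\kappa=\sigma'$, the divisor above $X(\kappa)$ is $\Phi$, and (ii) applies. Otherwise $\sigma'$ covers $s_i\kappa$, and the divisor above $X(\kappa)$ is $P_i\times^BX(s_i\kappa)$. We conclude by (ii), local triviality and induction, because $b_{\sigma',s_i\kappa}=b_{\sigma,\kappa}$.
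\end{proof}

From now on $A=\{\sigma\in W/W_Q\mid\sigma\le\tau\}$. For $\ua\in\Q^A$ put $\mu(\ua)=\sum_\sigma\ua(\sigma)\mu(\sigma)$. The section $f_\sigma$ on $X(\sigma)$ has weight $-\mu(\sigma)$. By the recursive definition of $\V_\fC$, a weight vector with value $\ua$ therefore has weight $-\mu(\ua)$. So the weight components of a section have distinct values, and the smallest of these is the value of the section. In particular, \emph{a pure section with value $\ua$ can be replaced by its component of weight $-\mu(\ua)$}, which is again pure with value $\ua$.

\section{Quasi-valuation and LS-paths}

\subsection{LS-paths}
We use the description of the LS-paths given in \cite{Ch,CFL2}.

\begin{definition}
Let $\fC:\tau_r>\dots>\tau_0$ be a maximal chain in $A$, with bonds $b_j=b_{\tau_j,\tau_{j-1}}$ for $j\geq1$, and put $b_0=1$. The \emph{LS-lattice} is
\[
\LS_\fC=\Big\{\sum_{j=0}^ra_je_{\tau_j}\ \Big|\ b_j(a_r+\dots+a_j)\in\Z\ \text{ for }0\le j\le r\Big\}.
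\]
Put $\LS^+_\fC=\LS_\fC\cap\,\Q^A_{\ge0}$ and $\LS^+=\bigcup_\fC\LS^+_\fC$. Replacing $\Z$ by $\Zp$ defines $\LS_\fC[1/p]$, $\LS^+_\fC[1/p]$ and $\LS^+[1/p]$.
\end{definition}

The lattice $\LS_\fC$ has the basis
\begin{equation}\label{latticebasis}
e_{\ide},\qquad \tfrac1{b_j}\,(e_{\tau_j}-e_{\tau_{j-1}})\quad(1\le j\le r).
\end{equation}
The set $\LS^+_d$ of elements of $\LS^+$ of degree $d$ is the set of LS-paths of shape $d\lambda$ whose initial direction is at most $\tau$.

The independence statement in the next lemma is due to Dehy \cite{De}. In \cite{CFL2} it is deduced from the main theorem, so we give a direct proof.

\begin{lemma}\label{gcd}
For $\kappa\le\sigma$, the greatest common divisor of the bonds along a maximal chain from $\sigma$ to $\kappa$ does not depend on the chain. Denote it by $b_{\sigma,\kappa}$, with $b_{\sigma,\sigma}=0$. If $s$ is a simple reflection with $s\sigma<\sigma$ and $s\kappa<\kappa$, then $b_{\sigma,\kappa}=b_{s\sigma,s\kappa}$.
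\end{lemma}
\begin{proof}
We use induction on $\ell(\sigma)$. Let $s=s_i$ with $\sigma'=s\sigma<\sigma$. Write $c(\xi)=\langle\xi\lambda,\alpha_i^\vee\rangle$ and $\xi^\flat=\min\{\xi,s\xi\}$. Across a covering relation, $c$ changes by a multiple of the bond.

Take a maximal chain from $\sigma$ to $\kappa$, with greatest common divisor $n$. We turn it into a maximal chain from $\sigma'$ to $\kappa^\flat$ by treating each step $\zeta>\xi$ as follows.
\begin{enumerate}
\item[(a)] If $c(\zeta),c(\xi)$ are both negative or both non-negative, replace it by $\zeta^\flat>\xi^\flat$. The bond is unchanged.
\item[(b)] If $c(\zeta)<0\le c(\xi)$, then $\xi=s\zeta$. Omit the step; its bond is $|c(\zeta)|$.
\item[(c)] If $c(\zeta)\ge0>c(\xi)$, replace it by $\zeta>\xi>s\xi$. This adds the bond $|c(\xi)|$.
\end{enumerate}
By induction the new chain has greatest common divisor $n'=b_{\sigma',\kappa^\flat}$. Every member $\xi$ of the old chain satisfies $c(\xi)\equiv c(\sigma)\bmod n$ and $|c(\xi)|\equiv-c(\sigma)\bmod n'$. Hence
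\[
\gcd(n,c(\sigma))=\gcd(n',c(\sigma)).
\]
If no step of type (b) occurs, all steps are of type (a), and $n=n'$. If one occurs, then $\kappa\le\sigma'$ and $n$ divides $c(\sigma)$, so $n=\gcd(n',c(\sigma))$.

If $c(\kappa)\ge0$, a step of type (b) always occurs, so $n$ does not depend on the chain. Let $c(\kappa)<0$. If such a step occurs, we can compute $n'$ on a chain from $\sigma'$ to $s\kappa$ through $\kappa$. So $n'$ divides $c(\kappa)$ and $c(\sigma')-c(\kappa)$, and hence $c(\sigma)$. Thus $n=n'$ in either case.
\end{proof}

\subsection{Roots of the extremal functions}
We say that a Cartier divisor is \emph{divisible by $n$ at a point} if it has a local equation there which is an $n$-th power.

\begin{proposition}\label{root}
Let $\kappa\le\sigma$, and let $n$ be a positive divisor of $b_{\sigma,\kappa}$ prime to $p$. Then $D_\sigma$ is divisible by $n$ at every point of $C(\kappa)$.
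\end{proposition}
\begin{proof}
If $\kappa=\sigma$, then $D_\sigma$ does not meet $C(\kappa)$. Otherwise we use induction on $\ell(\sigma)$. Choose $s=s_i$ with $\sigma'=s\sigma<\sigma$. Let $x\in C(\kappa)$ be a closed point and let $E=m^{-1}(x)\subset\widetilde X$. The fibre $E$ embeds in $P_i/B$, and it is connected by Zariski's main theorem. So it is a point or a perfect projective line.

We first show that $m^*D_\sigma$ is divisible by $n$ at each point $[g,x']$ of $E$. We have $x'\in C(\xi)$ with $\xi\in\{\kappa,s\kappa\}$ and $\xi\le\sigma'$. By Lemma~\ref{gcd}, $n$ divides $b_{\sigma',\xi}$. Indeed, if $\xi\ge\kappa$, use a chain from $\sigma$ to $\kappa$ through $\sigma'$ and $\xi$; if $\xi=s\kappa<\kappa$, use the last statement of the lemma. By induction $P_i\times^BD_{\sigma'}$ is divisible by $n$ at $[g,x']$. If this point lies on $\Phi$, then $\kappa\le\sigma'$, and so $n$ divides $b_{\sigma,\sigma'}$ as well. The claim now follows from Proposition~\ref{chevalley}(ii).

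It remains to descend along $m$. Let $U$ be an affine neighbourhood of $x$ on which $D_\sigma$ has an equation $f$, and let $K$ be its function field. Let $Y\to U$ and $\widetilde Y\to m^{-1}(U)$ be the normalizations in the \'etale $K$-algebra $K[y]/(y^n-f)$. By the claim, the second map is \'etale of degree $n$ near $E$. As $E$ is simply connected, its preimage in $\widetilde Y$ has $n$ connected components.

The map $\widetilde Y\to Y$ is the perfection of a proper birational map onto a normal scheme. So it is surjective with connected fibres. Therefore $Y$ has exactly $n$ points over $x$, and the group of $n$-th roots of unity permutes them freely and transitively. By the Chinese remainder theorem and averaging, there is a regular function on $Y$ that is non-zero at these points and transforms by the same character as $y$. It has the form $y/h$ with $h\in K^*$. Its $n$-th power $f/h^n$ is a unit at $x$.
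\end{proof}

\begin{lemma}\label{twostep}
Let $\kappa<\sigma\le\tau$, and suppose that $D_\sigma$ is divisible by $n$ at every point of $C(\kappa)$. For some integer $M>0$ there is a pure element of $R_M$ with value
\[
\tfrac1n\,(e_\sigma-e_\kappa)+M e_\kappa .
\]
\end{lemma}
\begin{proof}
The open set $\Omega=X(\sigma)\cap\{f_\kappa\neq0\}$ is affine, and $C(\kappa)=\Omega\cap X(\kappa)$ is closed in it. Let $\phi=f_\sigma/f_\kappa$. Let $\mathcal J\subseteq\cO_\Omega$ be the quasi-coherent ideal of the functions whose order along each prime divisor is at least $1/n$ times the order of $\phi$. By normality, $h^n/\phi$ is regular for every section $h$ of $\mathcal J$.

Where $\phi$ is a unit times $h_0^n$, the ideal $\mathcal J$ is generated by $h_0$. So $\mathcal J$ restricts to a line bundle on $C(\kappa)$, and this line bundle is trivial. Lift a generator to $h\in\mathcal J(\Omega)$. The regular function $u=h^n/\phi$ has no zero on $C(\kappa)$, so it is constant there.

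For large $M$, both $y=hf_\kappa^M$ and $z=uf_\kappa^{nM-1}$ are regular on $X(\sigma)$, and $z$ is divisible by $f_\kappa$. Then $z$ vanishes on all $X(\xi)$ with $\xi\not\ge\kappa$, and it is a non-zero multiple of $f_\kappa^{nM-1}$ on $X(\kappa)$. By Lemma~\ref{basic}, $\V(z)=(nM-1)e_\kappa$ for every linearization. Since $y^n=f_\sigma z$, formula \eqref{homog} shows that $y$ is pure with the required value. It vanishes on $\partial X(\sigma)$, and we extend it by zero.
\end{proof}

\subsection{The fan of monoids}

\begin{theorem}\label{main}
For every linearization and every maximal chain $\fC$, the elements of $\Gamma$ supported on $\fC$ form the monoid $\LS^+_\fC[1/p]$. Hence $\Gamma=\LS^+[1/p]$, and the stratification is normal and balanced with respect to all linearizations. Moreover, every element of $\LS^+[1/p]$ is the value of a pure weight vector in $R$.
\end{theorem}
\begin{proof}
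Fix $\fC$, and let $H$ be the group of values of $\V_\fC$ on non-zero rational sections. It is a $\Zp$-module containing all $e_{\tau_j}$. Apply Proposition~\ref{root} and Lemma~\ref{twostep} to $\tau_{j-1}<\tau_j$, with $n$ the part of $b_j$ prime to $p$. By Lemma~\ref{basic}(ii), this shows that $H$ contains the basis \eqref{latticebasis}. So $\LS_\fC[1/p]\subseteq H$.

If the highest non-zero entry of an element of $H$ sits at $\tau_j$, it lies in $b_j^{-1}\Zp$. For $j\ge1$ this is Proposition~\ref{chevalley}(iii); for $j=0$ the entry is the degree. So the entry can be removed by subtracting a $\Zp$-multiple of a basis vector. Hence $H=\LS_\fC[1/p]$. By Lemma~\ref{basic}(ii), every element of $\Gamma$ supported on $\fC$ lies in $\LS^+_\fC[1/p]$.

Conversely, let $\ua=a_1e_{\sigma_1}+\dots+a_le_{\sigma_l}\in\LS^+_\fC[1/p]$, with $\sigma_1>\dots>\sigma_l$ and all $a_j>0$. Put $t_j=a_1+\dots+a_j$, so that
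\[
\ua=t_l\,e_{\sigma_l}+\sum_{j<l}t_j\,(e_{\sigma_j}-e_{\sigma_{j+1}}),\qquad t_l\in\Zp .
\]
For $j<l$ let $n_j$ be the part prime to $p$ of the denominator of $t_j$. By the definition of the LS-lattice, $n_j$ divides every bond of $\fC$ between $\sigma_j$ and $\sigma_{j+1}$. So Proposition~\ref{root} and Lemma~\ref{twostep} give a pure $y_j\in R$ with
\[
\V(y_j)=\tfrac1{n_j}\,(e_{\sigma_j}-e_{\sigma_{j+1}})+M_j\,e_{\sigma_{j+1}} .
\]
Let $q$ be a large power of $p$, and choose $0\le k_j<n_j$ with $qt_j-k_j/n_j\in\Z$. Then
\[
q\,\ua-\sum_{j<l}k_j\V(y_j)=\sum_{j\le l}m_j\,e_{\sigma_j}
\]
with integers $m_j$. They are positive for large $q$, because the $a_j$ are positive and the $k_j$ are bounded. By Lemma~\ref{basic}(iv), the product $\prod_jy_j^{k_j}\prod_jf_{\sigma_j}^{m_j}$ has value $q\,\ua$ for every linearization. Its $q$-th root is pure with value $\ua$, and so is its component of weight $-\mu(\ua)$.
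\end{proof}

\begin{coro}\label{converse}
Let $\kappa<\sigma$ and let $n$ be prime to $p$. Then $D_\sigma$ is divisible by $n$ along $C(\kappa)$ if and only if $n$ divides $b_{\sigma,\kappa}$.
\end{coro}
\begin{proof}
One direction is Proposition~\ref{root}. For the other, the value given by Lemma~\ref{twostep} lies in $\LS^+[1/p]$, so $b_{\sigma,\kappa}/n\in\Zp$.
\end{proof}

\section{Bases and standard monomials}

\subsection{A common leaf basis}
In finite dimension, any choice of representatives of the leaves is a basis. This is false for perfect varieties (see Conclusion~\ref{conclusion}), so a further argument is needed.

\begin{theorem}\label{basis}
The ring $R$ has a basis of homogeneous weight vectors $x_{\ua}$, $\ua\in\LS^+[1/p]$, with $\V(x_{\ua})=\ua$ for every linearization. For $\kappa\le\tau$, the $x_{\ua}$ whose index is supported on elements $\le\kappa$ restrict to a basis of the ring of sections on $X(\kappa)$. The others vanish on $X(\kappa)$.
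\end{theorem}
\begin{proof}
Let $O_\sigma=\K[C(\sigma)]$. For $0\ne h\in O_\sigma$, let $-\delta(h)$ be the entry at $\sigma$ of $\V(h)$, computed on $X(\sigma)$. Thus $\delta(h)$ is the largest normalized pole order of $h$, and it is zero only for constants. It defines subspaces $O_\sigma^{<a}\subseteq O_\sigma^{\le a}$. For $d>0$, multiplication by $f_\sigma^d$ identifies $O_\sigma^{<d}$ with the sections of $\cL^d$ on $X(\sigma)$ that vanish on $\partial X(\sigma)$.

\smallskip
\emph{Claim: $O_\sigma$ has a basis $\mathcal B_\sigma$ of pure weight vectors with distinct values.}

Since the values are distinct, such a basis contains a basis of each $O_\sigma^{<a}$. We prove the claim by induction on $\ell(\sigma)$, starting with $\mathcal B_{\ide}=\{1\}$.

The filtration by $\delta$ splits. To see this, exhaust $O_\sigma$ by finite dimensional subspaces, each of codimension one in the next. At each step choose a new basis vector with $\delta$ as small as possible. The classes of the chosen vectors form a basis of $\bigoplus_aO_\sigma^{\le a}/O_\sigma^{<a}$. Doing this in each weight space gives a $T$-equivariant splitting. If $\delta(h)=a$, then $\V(h)$ depends only on the class of $h$ modulo $O_\sigma^{<a}$. So it suffices to show, for each rational $a>0$, that $O_\sigma^{\le a}/O_\sigma^{<a}$ is spanned by pure weight vectors with $\delta=a$ and distinct values.

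Fix an integer $d>a$. Call $\kappa<\sigma$ \emph{admissible} if $a\,b_{\sigma,\kappa}\in\Zp$. For admissible $\kappa$ and $c\in\Zp$ with $0\le c<a$, Theorem~\ref{main} gives a pure weight vector $y_{\kappa,c}$ on $X(\sigma)$ with value $(d-a)e_\sigma+(a-c)e_\kappa$. For each $u\in\mathcal B_\kappa$ with $\delta(u)<a$, choose such a $c$ with $\delta(u)<c$. Extend $uf_\kappa^c$ by zero to a weight vector $\tilde u$ on $X(\sigma)$, and put
\[
\hat u=y_{\kappa,c}\,\tilde u/f_\sigma^d\in O_\sigma .
\]
By Lemma~\ref{basic}(iv), $\hat u$ is pure with value $a(e_\kappa-e_\sigma)+\V(u)$. These values are distinct, as $\kappa$ is the second largest element of the support.

To see that the $\hat u$ span, fix a linearization and an integer $N>0$ with $Na\in\Z$. For $h\in O_\sigma^{\le a}$ the section $h^\sharp=h^Nf_\sigma^{Na}$ is regular. Suppose $\delta(h)=a$, and let $\kappa=\kappa(h)$ be the smallest element for $\le^t$ with $h^\sharp|_{X(\kappa)}\ne0$. By Lemma~\ref{basic}(i) it is the second largest element of $\supp\V(h)$, and the entry there is positive. Theorem~\ref{main}, applied to $hf_\sigma^d$, shows that $\kappa$ is admissible.

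Put $\eta_c=y_{\kappa,c}f_\kappa^c/f_\sigma^d$. The section $\eta_c^\sharp$ has value $Na\,e_\kappa$, so it is a non-zero multiple of $f_\kappa^{Na}$ on $X(\kappa)$. For any $g\in O_\sigma^{\le a}$ the function $(g/\eta_0)^N=g^\sharp/\eta_0^\sharp$ is thus regular near $C(\kappa)$. By normality so is $g/\eta_0$. We obtain a linear map
\[
\rho:O_\sigma^{\le a}\longrightarrow O_\kappa,\qquad \rho(g)=(g/\eta_0)|_{C(\kappa)},
\]
and $\rho(g)=0$ exactly when $g^\sharp$ vanishes on $X(\kappa)$.

Each $\rho(\eta_c)$ is a non-zero constant. So $\rho(\hat u)\in\K^*u$ for $u\in\mathcal B_\kappa$ with $\delta(u)<a$. Also $\rho(h)\in O_\kappa^{<a}$, because $h^\sharp$ vanishes on $\partial X(\kappa)$. Subtracting from $h$ a finite combination of these $\hat u$, we get $h'$ with $\rho(h')=0$. If $h'\notin O_\sigma^{<a}$, the minimum rule for $\V$ gives $\kappa(h')\ge^t\kappa$, and $\rho(h')=0$ excludes equality. As $A$ is finite, the process stops. This proves the claim.

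\smallskip
Now let $d>0$. Extend the sections $uf_\sigma^d$, for $\sigma\le\tau$ and $u\in\mathcal B_\sigma$ with $\delta(u)<d$, by zero to weight vectors in $R_d$. They are pure and have distinct values. They span $R_d$: given a section, take the first stratum on which it is non-zero, subtract a combination of them to make it vanish there, and repeat. So they form a basis, and their values are all the elements of $\Gamma$ of degree $d$. The last two statements follow from the construction.
\end{proof}

The extensions by zero can be continued along an increasing sequence of Schubert varieties that exhausts the flag variety. Every section of $\cL^d$ on the whole flag variety is then uniquely a sum $\sum c_{\ua}x_{\ua}$, with finitely many terms for each value of $\max\supp\ua$. This gives in particular a topological basis of the representations considered in \cite[Section~10]{BS}.

\subsection{Products and degenerations}
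Write $\ua\trianglelefteq\ub$ if $\ua\le^t\ub$ for all linearizations. A monomial $x_{\ua_1}\cdots x_{\ua_d}$ in elements of degree one is \emph{standard} if $\min\supp\ua_j\ge\max\supp\ua_{j+1}$ for all $j$.

\begin{coro}\label{products}
\begin{enumerate}
\item[(i)] The product $x_{\ua}x_{\ub}$ is a finite linear combination of the $x_{\uc}$ with $\ua+\ub\trianglelefteq\uc$. The term with $\uc=\ua+\ub$ occurs if and only if $\supp\ua\cup\supp\ub$ is a chain.
\item[(ii)] For an integer $d\ge1$, each non-zero leaf of $R_d$ is represented by exactly one standard monomial. In particular the standard monomials are linearly independent.
\item[(iii)] The algebra $\gr_\V R$ is reduced. Its quotients by the minimal primes are the perfections of the toric algebras $\K[\LS^+_\fC]$, one for each maximal chain.
\item[(iv)] Let $R'\subset R$ be any finitely generated graded subalgebra with perfection $R$. Then $\Proj R'$ degenerates flatly to a reduced union of toric varieties whose perfection is $\Proj\gr_\V R$.
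\end{enumerate}
\end{coro}
\begin{proof}
Statement (i) is Lemma~\ref{basic}(iv). For (ii), view an element of $\LS^+[1/p]$ of degree $d$ as a path on $[0,d]$ that runs through its support from the top. Cutting it at the integers gives its unique standard decomposition. The pieces satisfy the integrality conditions, because each of their partial sums is an integer or differs from an original one by an integer.

For (iii), by (i) the $x_{\ua}$ with $\supp\ua\not\subseteq\fC$ span a prime ideal of $\gr_\V R$. These ideals are pairwise incomparable and intersect in zero. The quotient is a domain graded by $\LS^+_\fC[1/p]$ with one-dimensional components. Since $\K^*$ is divisible, it is the monoid algebra.

For (iv), the values of $R'$ supported on $\fC$ lie in a lattice, because $\V_\fC$ has maximal rank on the finitely generated fraction field of $R'$. They form a submonoid of the orthant that contains a positive multiple of each $e_\sigma$, $\sigma\in\fC$. Such a monoid is finitely generated. So $\gr_\V R'$ is finitely generated, with perfection $\gr_\V R$, and the usual Rees construction applies as in \cite{CFL1}.
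\end{proof}

\subsection{Descent to Schubert varieties of finite type}\label{descent}
Now let $\K$ be algebraically closed of any characteristic. Let $X'(\tau)$ be a Schubert variety of an arbitrary Kac-Moody group, and let $R'=\bigoplus_{d\in\mathbb N}H^0(X'(\tau),\cL^d)$. In the setting of \cite{CFL2} this is the homogeneous coordinate ring. We use the following results of Mathieu \cite{Ma}. Schubert varieties are normal. In characteristic $p$ they are Frobenius split, compatibly with their Schubert subvarieties. Restriction of sections of $\cL^d$ to a Schubert subvariety is surjective, and $\dim R'_d$ does not depend on $\K$.

\begin{coro}\label{classical}
For every generalized Cartan matrix, every algebraically closed field and every linearization, the fan of monoids $\Gamma'$ of $R'$ equals $\LS^+$.
\end{coro}
\begin{proof}
Lemma~\ref{basic} and Proposition~\ref{chevalley} hold for $X'(\tau)$, with $\Z$ in place of $\Zp$ and the same proofs. The extremal functions are the extremal weight vectors.

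We first show that the value group of $\V_\fC$ on $X'(\tau)$ is $\LS_\fC$, following the first half of the proof of \cite[Theorem~4.6]{CFL2}. Let $\sigma=s_\beta\kappa$ cover $\kappa$, and identify both with their minimal representatives. Put $N(w)=\{\gamma>0\mid w^{-1}\gamma<0\}$. The open cell of $X'(\sigma)$ has coordinates $z_\gamma$ of weight $-\gamma$, $\gamma\in N(\sigma)$.

A multiple of $\beta$ is a sum of elements of $N(\sigma)$ only in the trivial way; compare \cite{Dy}. Indeed, write $\sigma=vs_iw$ and $\kappa=vw$, with the lengths adding up, so that $N(\sigma)=N(v)\sqcup\{\beta\}\sqcup vs_iN(w)$. Applying $v^{-1}$ to a non-trivial relation gives $\zeta-\eta=c\,\alpha_i$. Here $\zeta$ and $\eta$ are sums of elements of $N(w)$ and $N(v^{-1})$ respectively, not both zero. The sets $N(w)$, $N(v^{-1})$ and $\{\alpha_i\}$ are disjoint. If $c\ge0$, apply $w^{-1}$ to $\zeta=\eta+c\,\alpha_i$; if $c\le0$, apply $v$ to $\eta=\zeta-c\,\alpha_i$. The two sides get opposite signs, so $\zeta=\eta=0$, a contradiction.

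Hence $f_\kappa/f_\sigma$ is a scalar multiple of $z_\beta^{b_{\sigma,\kappa}}$. So the value group contains the basis \eqref{latticebasis}, and it equals $\LS_\fC$ as in the proof of Theorem~\ref{main}. In particular $\Gamma'\subseteq\LS^+$.

Let the characteristic be $p>0$, and let $\varphi$ be a compatible splitting. It maps rational sections of $\cL^{pd}$ to rational sections of $\cL^d$, preserves regularity, and satisfies $\varphi(h^pu)=h\varphi(u)$ and $\varphi(1)=1$. It commutes with the successive restrictions along any maximal chain $\mathfrak D$. So it preserves the space of rational functions $u$ with $\V_{\mathfrak D}(u)>^t0$.

Let $\ua\in\LS^+_\fC$. Choose $q=p^k$ with $x_{\ua}^q\in R'$, and put $g=\varphi^k(x_{\ua}^q)\in R'$. There is a rational section $h$ on $X'(\tau)$ with $\V_\fC(h)=\ua$. Then $x_{\ua}^q/h^q=c+u$ with $c\in\K^*$ and $u$ in the above space for $\fC$. So $g/h=c^{1/q}+\varphi^k(u)$, and $\V_\fC(g)=\ua$. For any chain $\mathfrak D$, the equality $\varphi^k(x_{\ua}^q/g^q)=1$ forces $\V_{\mathfrak D}(g)\ge^t\V_{\mathfrak D}(x_{\ua})\ge^t\ua$. Thus $\V(g)=\ua$, and $\Gamma'=\LS^+$.

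In characteristic zero we have $\Gamma'_d\subseteq\LS^+_d$. Both sets have $\dim R'_d$ elements, by Lemma~\ref{basic}(v) and the case just treated.
\end{proof}

Taking weights, the corollary gives the LS-path character formula for $H^0(X'(\tau),\cL^d)^*$.

\subsection{The denominators are necessary}
In case (KM) the dual Demazure module is a $B$-stable subspace of $R_1$ whose set of values is $\LS^+_1$. In mixed characteristic there is in general no such subspace.

\begin{proposition}\label{necessary}
Let $F$ have characteristic zero, with ring of integers $\cO_F$. Let $G=\mathrm{SL}_2$, $Q=\mathrm{SL}_2(\cO_F)$ and $\tau=(s_1s_0)^m$. For every $\cL$ and all large $m$, no $B$-stable subspace $E\subset R_1$ satisfies $\V(E\setminus\{0\})=\LS^+_1$.
\end{proposition}
\begin{proof}
Let $l$ be the degree of $\cL$, let $\mathfrak m$ be the maximal ideal of $\cO_F$, and write $p\,\cO_F=\mathfrak m^e$. For large $m$ there is $k$ with $p^k>2ml$ and $ek<2m$. Suppose that $E$ exists. It has finite dimension. By Proposition~\ref{chevalley}(i) and \eqref{latticebasis}, its weights are of the form $j\bar\alpha_1$ with $j\in\Z$ and $|j|\le ml$.

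Let $u$ lie in the upper unitriangular subgroup $U\simeq\cO_F$. Conjugation by $T$ contracts $u$ to the identity, so $u-1$ strictly raises weights. Hence $u^{p^k}-1=(u-1)^{p^k}=0$ on $E$. So the subgroup $\mathfrak m^{ek}\subset U$ acts trivially on $E$.

The base locus of $E$ is closed and $B$-stable. It misses $o_{\ide}$, because $e_{\ide}$ is a value, so it is empty. Thus $E$ defines a morphism with finite fibres, which is constant on the orbits of $\mathfrak m^{ek}$. But $C(\tau)\simeq\cO_F/\mathfrak m^{2m}$, and on it these orbits are infinite.
\end{proof}

\begin{conclusion}\label{conclusion}
The fan of monoids depends only on the Cartan matrix, on $\lambda$, on $\tau$ and on $p$. It is the same in equal and in mixed characteristic, although by Proposition~\ref{necessary} the spaces of sections behave differently as $B$-modules.

One point remains open. We have not shown that in mixed characteristic the $x_{\ua}$ of degree one can be chosen so that the standard monomials span $R_d$. This does not follow formally from Corollary~\ref{products}(ii). For example, let $z$ be the coordinate on the open cell of the perfect projective line, and let $w=(z^p-z)^{1/p}$. The powers $w^c$, with $c\in\Zp$ and $c\ge0$, realize every pole order, yet they span a proper subalgebra.

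For the same reason, we do not deduce from the degeneration that Witt vector Schubert varieties are Cohen-Macaulay in the sense of perfect schemes. Cass and Louren\c{c}o \cite{CL} have proved this property for sufficiently small Schubert varieties by other methods.
\end{conclusion}

\end{document}
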